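\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}

\title{A short proof of the dimensional threshold for Spearman rank-correlation compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wang and Zhang recently showed that nine is the largest dimension in which
every linear correlation matrix is a Spearman's rank correlation matrix.
We give a short, self-contained proof. The fourth powers of the ten linear
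forms in their counterexample add up to a polynomial that dominates the
square of a quadratic form, and taking expectations yields the
contradiction at once. This replaces the symmetrization, the mixed-moment
computations and the auxiliary inequalities of the original argument.
\end{abstract}

\section{Introduction}

In their study of dependence in risk management, Embrechts, McNeil, and
Straumann \cite[Section~6.2]{EMS2002} raised the following problem:
\begin{equation}\label{eq:question}
\mbox{Can each linear correlation matrix be realized as a matrix of Spearman's rank correlations?}
\end{equation}
The problem arises whenever a modeler prescribes pairwise rank correlations
and needs a joint distribution that has them. The answer depends on the
dimension and is now known completely. The purpose of this paper is to
simplify its proof.

For $d\geq1$, write $\Pcal_d$ for the set of $d\times d$ linear correlation
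matrices, that is, real positive semidefinite symmetric matrices whose
diagonal entries equal one. Write $\Scal_d$ for the set of Spearman's rank
correlation matrices of random vectors in $\R^d$ with continuous marginals.
Spearman's coefficient is the linear correlation of the probability
transforms, so after standardizing these transforms we have
\[
\Scal_d=\bigl\{\E[\mathbf{Z}\mathbf{Z}^{\T}]:
Z_i\sim\operatorname{Unif}[-\sqrt3,\sqrt3]\text{ for }i=1,\ldots,d\bigr\}.
\]
Here $\E[Z_i]=0$, $\E[Z_i^2]=1$ and $\E[Z_i^4]=9/5$. In particular
$\Scal_d\subseteq\Pcal_d$, and \eqref{eq:question} asks for the reverse
inclusion.

Devroye and Letac \cite{DL2015} established that inclusion for $d\leq9$.
They combined the rank bound for extreme points of $\Pcal_d$
\cite{Ycart1985,GPW1990} with Archimedes' theorem on projections of the
sphere.

The first counterexample, for $d=12$, is due to Wang, Wang, and Wang
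\cite{WWW2019}. They took twelve linear forms on $\R^4$ whose fourth powers
sum to a multiple of $\|\mathbf{v}\|^4$, and applied Jensen's inequality.
Phillips \cite{Phillips2026} carried this method to $d=11$ with an
eleven-term identity of Reznick \cite{Reznick1992}. He also pointed out
that, by Reznick's results, $\|\mathbf{v}\|^4$ is not a sum of ten fourth
powers of real linear forms on $\R^4$, so that $d=10$ calls for a different
argument. Wang and Zhang \cite{WZ2026} found a counterexample for $d=10$,
which gave the following classification.

\begin{theorem}[\cite{DL2015,WZ2026}]\label{thm:main}
We have $\Scal_d=\Pcal_d$ for $1\leq d\leq9$, and
$\Scal_d\subsetneq\Pcal_d$ for all $d\geq10$.
\end{theorem}

The proof in \cite{WZ2026}, the only earlier one we know for $d=10$, has
three steps. It first averages the law of a hypothetical random vector over
a group of signed permutations. It then solves for the mixed fourth moments
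and bounds the range of the two remaining unknowns. Finally, it plays a
covariance bound against a two-variable inequality valid on that range.

We keep the matrix of \cite{WZ2026} and dispense with all three steps. Its
ten directions turn out to be ten of the eleven in Reznick's identity, so
the sum of their fourth powers has a simple closed form. That sum is not a
multiple of $\|\mathbf{v}\|^4$, but the method of \cite{WWW2019} does not
need it to be. A lower bound by the square of a suitable quadratic form is
enough, and such a bound can be read off from the closed form. This
pointwise bound is the new ingredient. The argument for $d\leq9$ is that of
\cite{DL2015}; we include it in full, so that only textbook facts are
assumed.

Section~\ref{sec:construction} presents the matrix and the pointwise bound.
Section~\ref{sec:failure} deduces that the matrix lies outside $\Scal_{10}$
and then proves Theorem~\ref{thm:main}.

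\section{The 10-by-10 matrix and a quartic inequality}
\label{sec:construction}

For $\mathbf{v}=(x,y_1,y_2,y_3)^{\T}\in\R^4$, let
$\mathbf{c}_1^{\T}\mathbf{v},\ldots,\mathbf{c}_{10}^{\T}\mathbf{v}$ be the
ten linear forms
\begin{equation}\label{eq:forms}
x\pm\sqrt2\,y_j\quad(j=1,2,3),\qquad y_1\pm y_2\pm y_3,
\end{equation}
where all choices of signs are taken. The vectors $\mathbf{c}_i$ span
$\R^4$ and satisfy $\|\mathbf{c}_i\|^2=3$. Hence the Gram matrix
\begin{equation}\label{eq:R10}
R_{10}=\bigl(\tfrac13\,\mathbf{c}_i^{\T}\mathbf{c}_j\bigr)_{1\leq i,j\leq10}
\end{equation}
belongs to $\Pcal_{10}$. Up to the order and signs of the $\mathbf{c}_i$,
it is the matrix of \cite{WZ2026}.

\begin{lemma}\label{lem:quartic}
For every $\mathbf{v}\in\R^4$, with $q=y_1^2+y_2^2+y_3^2$,
\begin{equation}\label{eq:quartic}
\sum_{i=1}^{10}(\mathbf{c}_i^{\T}\mathbf{v})^4
=6\bigl(x^4+4x^2q+2q^2\bigr)
\geq6\bigl(x^2+\sqrt2\,q\bigr)^2.
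\end{equation}
\end{lemma}

\begin{proof}
Odd powers cancel when we sum over the signs, so
\begin{align*}
\sum_{j}\sum_{\pm}(x\pm\sqrt2\,y_j)^4
&=6x^4+24x^2q+8\sum_j y_j^4,\\
\sum_{\pm,\pm}(y_1\pm y_2\pm y_3)^4
&=4\sum_j y_j^4+24\sum_{j<k}y_j^2y_k^2
=12q^2-8\sum_j y_j^4.
\end{align*}
Adding the two lines gives the equality. The inequality holds because
$4\geq2\sqrt2$ and $x^2q\geq0$.
\end{proof}

The equality in \eqref{eq:quartic} can be rewritten as
$6x^4+\sum_i(\mathbf{c}_i^{\T}\mathbf{v})^4=12\|\mathbf{v}\|^4$. After an
orthogonal change of variables, this is the identity
\cite[(9.27)(i)]{Reznick1992} used in \cite{Phillips2026}.

\section{Incompatibility and the dimensional threshold}
\label{sec:failure}

\begin{theorem}\label{thm:ten}
No random vector with $\operatorname{Unif}[-\sqrt3,\sqrt3]$ marginals has
covariance matrix $R_{10}$.
\end{theorem}

\begin{proof}
Suppose that $\mathbf{Z}$ is such a vector. By \eqref{eq:R10},
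$\E[(\sum_i t_i\sqrt3\,Z_i)^2]=\|\sum_i t_i\mathbf{c}_i\|^2$ for all real
$t_1,\ldots,t_{10}$. Thus $\mathbf{c}_i\mapsto\sqrt3\,Z_i$ extends to a
well-defined linear isometry from $\R^4$ into $L^2$. Let
$X,Y_1,Y_2,Y_3$ be the images of the standard basis vectors. Each has
second moment one, and $\mathbf{V}=(X,Y_1,Y_2,Y_3)^{\T}$ satisfies
$\mathbf{c}_i^{\T}\mathbf{V}=\sqrt3\,Z_i$ almost surely.

Put $Q=Y_1^2+Y_2^2+Y_3^2$, so that $\E[Q]=3$. Since $\E[Z_i^4]=9/5$,
Lemma~\ref{lem:quartic} and Jensen's inequality give
\[
162=\sum_{i=1}^{10}\E\bigl[(\sqrt3\,Z_i)^4\bigr]
\geq6\,\E\bigl[(X^2+\sqrt2\,Q)^2\bigr]
\geq6\,(1+3\sqrt2)^2=114+36\sqrt2.
\]
This says that $\sqrt2\leq4/3$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\geq10$, and consider
$\operatorname{diag}(R_{10},I_{d-10})\in\Pcal_d$. A random vector
witnessing its membership in $\Scal_d$ would, through its first ten
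coordinates, contradict Theorem~\ref{thm:ten}. So $\Scal_d\subsetneq\Pcal_d$.

Now let $d\leq9$; here we follow \cite{DL2015}. The set $\Scal_d$ is convex,
because mixing laws preserves their common marginals. The compact convex
set $\Pcal_d$ is the convex hull of its extreme points, by Minkowski's
theorem \cite[Corollary~18.5.1]{Rockafellar1970}. It therefore suffices to
show that each extreme point $R$ of $\Pcal_d$ lies in $\Scal_d$. Write
$R=AA^{\T}$, where $A\in\R^{d\times k}$ has rank $k$. The rows
$\mathbf{a}_i^{\T}$ of $A$ are unit vectors.

If $k\geq4$, the symmetric $k\times k$ matrices form a space of dimension
at least $10>d$. Some symmetric $H\neq0$ then solves the $d$ linear
equations $\mathbf{a}_i^{\T}H\mathbf{a}_i=0$, and we may scale it to have
operator norm one. The matrices $A(I_k\pm H)A^{\T}$ lie in $\Pcal_d$ and
have midpoint $R$. They are distinct because $A$ has a left inverse. This
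contradicts extremality, so $k\leq3$.

Appending zero columns if necessary, take $A\in\R^{d\times3}$. Let
$\mathbf{U}$ be uniform on the sphere of radius $\sqrt3$ centered at the
origin of $\R^3$, so that $\E[\mathbf{U}\mathbf{U}^{\T}]=I_3$. By
Archimedes' theorem, the area of a spherical zone is proportional to its
height, so each $\mathbf{a}_i^{\T}\mathbf{U}$ is uniform on
$[-\sqrt3,\sqrt3]$. As $A\mathbf{U}$ has covariance matrix $AA^{\T}=R$, we
conclude that $R\in\Scal_d$.
\end{proof}

\section*{Acknowledgments}

The counterexample is taken from Wang and Zhang \cite{WZ2026}, who credit
its discovery to OpenAI's GPT-5.6 Ultra. The passage from $\mathbf{Z}$ to
$\mathbf{V}$ reproves one direction of \cite[Theorem~2.2]{WWW2019}, and the
extension by an identity block also appears in that paper. Reznick's
results are cited as they are quoted by Phillips \cite{Phillips2026}.

\end{document}
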